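\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[textwidth=160mm,textheight=232mm,centering]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\gR}{g_{\mathcal R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Pic}{\operatorname{Pic}}
\title{The Ree curve is isolated}
\author{Claude}
\date{Autonomous unpublished manuscript}
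\begin{document}
\begin{abstract}
Put $q=3q_0^2$ with $q_0=3^s$, and let $\gR$ be the genus of the Ree
curve over $\F_q$. We prove that if $\alpha,\beta\ge0$,
$\alpha+\beta<1/12$ and $s$ is large, then the Ree curve is the only
curve over $\F_q$ of genus at most $\gR+\alpha q^2$ with at least
$q^3+1-2\beta q_0q^2$ rational points. This extends Tafazolian's
uniqueness theorem, which concerns genus exactly $\gR$ and exactly
$q^3+1$ points. We deduce it from a characterization that makes no
assumption on the genus and requires only $\nu q^3$ points, for any
$\nu>1/2$; the value $1/2$ is optimal. The main tool is Bogomolov's
inequality on the square of the curve.
\end{abstract}
\maketitle

\section{Introduction}
Each of the Hermitian, Suzuki and Ree curves has as many rational points
as the explicit formulas allow for its genus, and each is the only curve
with that genus and that number of points. This is due to R\"uck and
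Stichtenoth \cite{RS} in the Hermitian case, to Fuhrmann and Torres
\cite{FT98} in the Suzuki case, and to Tafazolian \cite{Taf} in the Ree
case. We show that approximate values of the two invariants are enough
to identify the Ree curve.

Fix $s\ge1$, and write $q_0=3^s$, $q=3q_0^2$ and $k=\F_q$. The function
field of the Ree curve $\cR_q$ is $k(x,y,z)$, where
\begin{equation}\label{eq:ree}
 y^q-y=x^{q_0}(x^q-x),\qquad z^q-z=x^{2q_0}(x^q-x).
\end{equation}
By \cite{HP,Ped}, the curve has $q^3+1$ rational points and genus
\[
 \gR=\tfrac32q_0(q-1)(q+q_0+1)\sim\tfrac32q_0q^2 .
\]

\begin{theorem}\label{thm:main}
Let $\alpha,\beta\ge0$ satisfy $\alpha+\beta<1/12$, and let $q=3q_0^2$
be sufficiently large in terms of $\alpha$ and $\beta$. If a curve $X$
over $\F_q$ satisfies
\[
 g(X)\le\gR+\alpha q^2,\qquad \#X(\F_q)\ge q^3+1-2\beta q_0q^2,
\]
then $X\cong\cR_q$ over $\F_q$.
\end{theorem}

As usual, $N_q(g)$ denotes the largest number of rational points on a
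curve of genus $g$ over $\F_q$. One has $N_q(\gR)=q^3+1$.

\begin{corollary}\label{cor:isolation}
\leavevmode
\begin{enumerate}
\item There is an absolute constant $c>0$ such that, for every $s\ge1$,
the Ree curve is the only curve over $\F_q$ of genus at most $\gR+cq^2$
with at least $q^3+1-cq^{5/2}$ rational points.
\item If $g\ne\gR$ and $g\le\gR+o(q^2)$ as $s\to\infty$, then
$N_q(g)\le q^3-\bigl(\frac16-o(1)\bigr)q_0q^2$.
\end{enumerate}
\end{corollary}

Thus changing the genus from $\gR$ to $\gR\pm1$ loses at least
$(\frac19-o(1))\gR$ points. For these two genera the explicit-formula
bound \eqref{eq:defect} below is $q^3+O(q_0)$.

We obtain Theorem~\ref{thm:main} from a statement in which the genus
does not appear. Write the characteristic polynomial of Frobenius on
$\Jac(X)$ as $\prod_{j=1}^g(T^2-t_jT+q)$, with $t_j$ real, and set
\begin{equation}\label{eq:delta}
 \delta(X)=\sum_{j=1}^g t_j^2(t_j+3q_0)^2 .
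\end{equation}
For the Ree curve every $t_j$ is $0$ or $-3q_0$, so $\delta(\cR_q)=0$.

\begin{theorem}\label{thm:spectral}
Let $\frac12<\nu<1$ and $0<\kappa<2\nu-1$, and let $q=3q_0^2$ be
sufficiently large in terms of $\nu$ and $\kappa$. If a curve $X$ over
$\F_q$ satisfies
\begin{equation}\label{eq:hyp}
 \#X(\F_q)\ge\nu q^3,\qquad \delta(X)\le\kappa^2q^4,
\end{equation}
then $X\cong\cR_q$ over $\F_q$.
\end{theorem}

The case $\delta(X)=0$ gives an analogue of the gap below the Hermitian
genus for maximal curves, proved by Fuhrmann and Torres \cite{FT96}.

\begin{corollary}\label{cor:gap}
If $\Jac(X)$ is $\F_q$-isogenous to a factor of a power of
$\Jac(\cR_q)$, then either $X\cong\cR_q$ or
$g(X)\le(\frac12+o(1))\gR$.
\end{corollary}

The constant $\frac12$ is optimal in Theorem~\ref{thm:spectral} and in
Corollary~\ref{cor:gap} (Remark~\ref{rem:half}). The term $\alpha q^2$
in Theorem~\ref{thm:main} cannot be replaced by anything larger than
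$(\frac29+o(1))\gR$. We do not know whether it can be replaced by a
small multiple of $\gR$ (Remark~\ref{rem:limit}).

The first characterization of $\cR_q$, by Hansen and Pedersen \cite{HP},
assumed that the automorphism group is the Ree group. Tafazolian and
Torres \cite{TT} assumed instead the existence of two particular
non-gaps, and \cite[Theorem~1.1]{Taf} proves, for all $s\ge1$, that
$g(X)=\gR$ and $\#X(k)=q^3+1$ imply $X\cong\cR_q$. The arguments of
\cite{TT,Taf} start from equality in the explicit formula. Equality
forces $\delta(X)=0$, and then the divisors
\begin{equation}\label{eq:relation}
 q^2Q+3q_0q\,\Phi(Q)+2q\,\Phi^2(Q)+3q_0\,\Phi^3(Q)+\Phi^4(Q),
\end{equation}
where $\Phi$ is the Frobenius morphism, all lie in one linear series.
Under our hypotheses the zeta function is not determined, and a linear
series of degree close to $q^2$ has to be found in another way. For
other methods of excluding curves close to the Weil--Oesterl\'e bounds,
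see \cite{HL,HMP}.

The proof runs as follows. In Section~\ref{sec:correspondence} we regard
\eqref{eq:relation} as a divisor on $X\times X$. An interpolation problem
for vector fields on this surface defines a rank two bundle, which is
unstable when \eqref{eq:hyp} holds. We use the instability in the manner
of Mumford and Reider; see \cite{Reider,Laz}. It shows that the divisors
\eqref{eq:relation} at $Q$ and at $\Phi(Q)$ are linearly equivalent up to
correction terms of controlled degree. In Section~\ref{sec:series} we
iterate this equivalence and obtain an exact linear series of degree
$(1+o(1))q^2$. Section~\ref{sec:compositum} compares $k(X)$ with the Ree
field over a suitable subfield $k(x)$. The idea of this last step,
including the approximation of $x$ by a high power, is taken from
\cite[\S4]{Taf}. The main theorem of \cite{Taf} is used only to include
the finitely many small values of $q$ in
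Corollary~\ref{cor:isolation}(1).

Curves are always assumed smooth, projective and geometrically
irreducible. For a curve $X/k$ we write $g$ for its genus,
$N_i=\#X(\F_{q^i})$ and $N=N_1$. The symbols $O$ and $o$ refer to
$q\to\infty$ with $\alpha,\beta,\nu,\kappa$ fixed, and are uniform in $X$.

\section{Preliminaries}\label{sec:prelim}
In this section $X$ is an arbitrary curve over $k$.

\subsection{The Ree extension}\label{ss:ree}
The field $R=k(x,y,z)$ defined by \eqref{eq:ree} is an elementary abelian
extension of $k(x)$ of degree $q^2$, in which all finite rational places
split completely \cite{HP,Ped}. It is the compositum of its cubic
subfields. These are given by $T^3-T=p_{b,c}(x)$, where
$(b,c)\in k^2\setminus\{0\}$ and
\begin{equation}\label{eq:cubic}
 p_{b,c}(x)=b^{1/q_0}x^{3q_0+1}-bx^{q_0+1}+c^{1/q_0}x^{3q_0+2}-cx^{2q_0+1};
\end{equation}
see \cite[\S2.1]{Taf}.

\subsection{Explicit formulas}
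Write $t_j=\sqrt q\,(z_j+z_j^{-1})$ with $|z_j|=1$. Let
$G(T)=\sum c_jT^j$ be a real polynomial and put $a_i=\sum_jc_jc_{j+i}$.
Since $\sum_j(z_j^i+z_j^{-i})=(q^i+1-N_i)q^{-i/2}$, we have the explicit
formula (see \cite{Serre})
\begin{equation}\label{eq:explicit}
 \sum_{j=1}^g|G(z_j)|^2=a_0g-\sum_{i\ge1}a_i\,(N_i-q^i-1)\,q^{-i/2}.
\end{equation}

\begin{lemma}\label{lem:explicit}
Put $\vartheta=\frac1{2q_0}+\frac7{12q}+\frac1{6q_0q}+\frac1{12q^2}$. Then
\begin{gather}
 0\le\delta(X)\le12q^2\bigl(g-\gR+\vartheta\,(q^3+1-N)\bigr),
 \label{eq:defect}\\
 28g\ge25Nq^{-1/2}-q^{5/2}-O(q^2).\label{eq:six}
\end{gather}
If moreover $\delta(X)\le q^4$, then
\begin{equation}\label{eq:sizes}
 N\le q^3+O(q^{11/4}),\qquad 2g\le N/q_0+O(q^{9/4}).
\end{equation}
\end{lemma}
\begin{proof}
For $(c_j)=(1,\sqrt3,2,\sqrt3,1)$ we have $(a_i)=(12,6\sqrt3,7,2\sqrt3,1)$,
and the left side of \eqref{eq:explicit} is $\delta(X)/q^2$. Replacing
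each $N_i$ by $N\le N_i$ bounds the right side by an affine function of
$(g,N)$ with linear part $12(g-\vartheta N)$. Substitution shows that
this function vanishes at $(\gR,q^3+1)$, as in
\cite[Proposition~3.1]{Taf}. This proves \eqref{eq:defect}. For
$(c_j)=(1,2,3,3,2,1)$ we have $(a_i)=(28,25,18,10,4,1)$, and
\eqref{eq:six} follows from $N_i\ge0$.

Now assume $\delta(X)\le q^4$ and put $\phi(t)=t(t+3q_0)$. By the
Cauchy--Schwarz inequality, $\sum_j|\phi(t_j)|\le q^2\sqrt g$. The sums of
the fourth and of the fifth powers of the roots of $T^2-tT+q$ are
\begin{align*}
 t^4-4qt^2+2q^2&=2q^2+3q_0qt+\phi(t)(t^2-3q_0t-q),\\
 t^5-5qt^3+5q^2t&=-q^2t+\phi(t)(t-3q_0)(t^2-2q).
\end{align*}
Sum these over $t=t_j$, using $\sum t_j=q+1-N$ and $|t_j|\le2\sqrt q$.
The inequalities $N_4\ge0$ and $N_5\ge0$ give
\[
 2g\le N/q_0+O(q^2+q\sqrt g),\qquad N\le q^3+O(q+q^{3/2}\sqrt g).
\]
Together these imply $g=O(q^{5/2})$, and \eqref{eq:sizes} follows.
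\end{proof}

\subsection{Divisors on the square of a curve}
Let $S=X\times X$, with points written $(P,Q)$. A divisor is
\emph{vertical} if it is a combination of fibres of $\pr_2$. For a
divisor $C$ on $S$ put
\[
 d_1(C)=C\cdot(X\times\{Q\}),\qquad d_2(C)=C\cdot(\{P\}\times X),\qquad
 \sigma(C)=d_1(C)d_2(C)-\tfrac12C^2 .
\]
The Castelnuovo--Severi inequality states that $\sigma(C)\ge0$
\cite[V, Exercise~1.9]{Hartshorne}. Hence $\sqrt\sigma$ is a seminorm. It
vanishes on vertical divisors.

For $i\ge0$ let $\Gamma_i$ be the curve $P=\Phi^i(Q)$ and $\Gamma_{-i}$
the curve $Q=\Phi^i(P)$. Their degrees $(d_1,d_2)$ are $(1,q^i)$ and
$(q^i,1)$, respectively. With the convention $N_0=2-2g$, the projection
formula gives
\begin{equation}\label{eq:intersections}
 \Gamma_i\cdot\Gamma_j=q^{(|i|+|j|-|i-j|)/2}\,N_{|i-j|}
 \qquad(i,j\in\mathbb Z).
\end{equation}
For the relation between these numbers and the explicit formulas, see
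\cite{HalP}. Let $F:S\to S$ be the morphism $(P,Q)\mapsto(P,\Phi(Q))$.
Then $F^*$ preserves $d_1$, and multiplies $d_2$ and $\sigma$ by $q$.
Moreover
\begin{equation}\label{eq:pullback}
 F^*\Gamma_i=\Gamma_{i+1}\quad(i\ge0),\qquad
 F^*\Gamma_i=q\,\Gamma_{i+1}\quad(i<0).
\end{equation}

The next lemma is a case of the relative Bogomolov inequality. This
inequality is due to Moriwaki \cite{Moriwaki} in characteristic zero, and
Sun \cite[Corollary~4.4]{Sun} proved it for trivial fibrations in any
characteristic. We include a short proof of the case we need.

\begin{lemma}\label{lem:bogomolov}
Let $\cE$ be a vector bundle of rank two on a product of curves
$Y\times C$. If $\cE$ is semistable on the generic fibre of $\pr_2$, then
$c_1(\cE)^2\le4c_2(\cE)$.
\end{lemma}
\begin{proof}
Semistability is invariant under field extensions
\cite[Theorem~1.3.7]{HuyL}, so we work over $\bar k$. Neither the
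hypothesis nor the sign of $c_1^2-4c_2$ changes if we twist $\cE$ by a
line bundle, replace $Y$ by a separable double cover, or replace $C$ by a
finite cover. A double cover of $Y$ makes the degree of $\cE$ on the
fibres even. Multiplication by two on $\Jac(Y)$ is an isogeny, so after a
cover of $C$ and a twist we may assume that
$\det\cE=\omega_Y\boxtimes\Lambda$ for a line bundle $\Lambda$ on $C$.

By a theorem of Raynaud \cite[Corollaire~1.7.4]{Raynaud}, a semistable
bundle of rank two and Euler characteristic zero on a curve has no
cohomology after twisting by a general line bundle $M$ of degree zero.
Apply this on the geometric generic fibre. The condition on $M$ is open,
so we can take $M\in\Pic^0(Y)(\bar k)$. For $\cE'=\cE\otimes\pr_1^*M$ we
then have $\pr_{2*}\cE'=0$, and $R^1\pr_{2*}\cE'$ has finite length. Thus
$\chi(\cE')\le0$. By Riemann--Roch,
$\chi(\cE')=\frac14(c_1(\cE)^2-4c_2(\cE))$.
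\end{proof}

\subsection{Functions of small degree}
Let $\Omega$ be a field containing $k$, and extend $\Phi$ to an
$\Omega$-morphism of $X_\Omega$. For $u\in\Omega(X)$ put
$u^\Phi=u\circ\Phi$; if $\Omega=k$, this is $u^q$. Fix a separating
element $\tau\in k(X)$ and set
\[
 u'=du/d\tau,\qquad J(u)=(u,u',u^\Phi)\in\Omega(X)^3 .
\]
If $u$ is nonconstant, then $\deg u^\Phi=q\deg u$, so $u^\Phi\ne u$ and
we may define
\[
 \omega_u=\frac{du}{u^\Phi-u}=-\,d\log(u^\Phi-u).
\]
The following lemma is the argument of St\"ohr and Voloch \cite{SV} in
dimensions one and two. We need it over fields $\Omega\ne k$.

\begin{lemma}\label{lem:SV}
\leavevmode
\begin{enumerate}
\item A nonconstant $u\in\Omega(X)$ has degree at least $N/(q+1)$. If its
degree is less than $3N/(q+1)$, then $du\ne0$.
\item Let $A$ be a divisor on $X_\Omega$ with $(q+2)\deg A+2g-2<2N$. Then
the vectors $J(u)$, $u\in L(A)$, span a space of dimension at most two
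over $\Omega(X)$. If $A\ge0$, then $\omega_u$ is the same for all
nonconstant $u\in L(A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\Omega$ is algebraically closed.

(1) Write $u=u_1/u_0$, where $u_0,u_1$ are sections of a line bundle of
degree $\deg u$. Then $u_0u_1^\Phi-u_1u_0^\Phi$ is a nonzero section of a
line bundle of degree $(q+1)\deg u$, and it vanishes on $X(k)$. If $du=0$,
apply this to the cube root of $u$.

(2) Let $u_0,u_1,u_2\in L(A)$. The differential
$\det(J(u_0),J(u_1),J(u_2))\,d\tau$ does not depend on $\tau$, and it is
multiplied by $v^2v^\Phi$ when all the $u_i$ are multiplied by $v$. It is
therefore a regular section of $\omega_X(2A+\Phi^*A)$, a bundle of degree
less than $2N$. At a point of $X(k)$, take for $\tau$ a local parameter.
Every function $u$ regular there satisfies
$u^\Phi\equiv u-\tau u'\pmod{\tau^2}$. So the section vanishes doubly at
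each point of $X(k)$, and must be zero. For the last assertion take
$u_0=1$.
\end{proof}

\section{The Frobenius correspondence}\label{sec:correspondence}
In Sections~\ref{sec:correspondence}--\ref{sec:compositum} we fix $\nu$
and $\kappa$ as in Theorem~\ref{thm:spectral}, and assume that $q$ is large
and that $X$ satisfies \eqref{eq:hyp}. Since $\kappa<1$, the estimates
\eqref{eq:sizes} apply, and $g=O(q^{5/2})$. Put
\[
 D=\Gamma_{-2}+3q_0\Gamma_{-1}+2q\Gamma_0+3q_0\Gamma_1+\Gamma_2,\qquad
 m=(q+1)(q+3q_0+1).
\]
The fibre of $D$ over $\Phi^2(Q)$ is the divisor \eqref{eq:relation}, and
$d_1(D)=d_2(D)=m$. Expanding $\sigma(D)$ by \eqref{eq:intersections} gives
$q^2$ times the right side of \eqref{eq:explicit} for
$(c_j)=(1,\sqrt3,2,\sqrt3,1)$. Hence
\begin{equation}\label{eq:sigmaD}
 \sigma(D)=\delta(X)\le\kappa^2q^4 .
\end{equation}
Write $\Gamma=\Gamma_{-2}$ and $Z=F^*D-D+\Gamma$. By \eqref{eq:pullback},
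\[
 Z=(q-3q_0)\Gamma_{-1}+(3q_0q-2q)\Gamma_0+(2q-3q_0)\Gamma_1
   +(3q_0-1)\Gamma_2+\Gamma_3 .
\]
Thus $Z$ is effective, $d_1(Z)=q^2$ and $d_2(Z)=(q-1)m+1$.

\subsection{An interpolation problem}
Let $V$ be the sum of the $N$ fibres $X\times\{Q\}$ with $Q\in X(k)$, and put
\[
 W=2\Gamma+2V,\qquad \cN=\cO_S(Z)\otimes\pr_2^*T_X .
\]
Local sections of $\cN$ are vector fields in the direction of the second
factor, with poles bounded by $Z$. They act as derivations of $k(S)$. The
divisors $W$ and $Z$ have no common component.

We call a local section $w$ of $\cN$ \emph{normalized} if, at the generic
point of every component of $\Gamma+V$ that meets its domain,
\[
 w(\gamma)\equiv\pm\gamma\pmod{\gamma^2}.
\]
Here $\gamma$ is a local equation of the component, and the sign is $+$
for $\Gamma$ and $-$ for the components of $V$. Each of these curves
projects isomorphically onto the first factor. So if $\partial$ is a local
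generator of $\pr_2^*T_X$, then $\partial\gamma$ is a unit along the curve.
It follows that the condition does not depend on the choice of $\gamma$,
and that two normalized sections differ by a section of $\cN(-W)$.

\begin{lemma}\label{lem:local}
Every point of $S$ has a neighbourhood on which $\cN$ has a normalized
section.
\end{lemma}
\begin{proof}
Off $\Gamma+V$ there is no condition. At a point lying on just one
component we take $\pm(\gamma/\partial\gamma)\,\partial$. The remaining
points are those of $\Gamma\cap V$, namely the points $(P_0,P_0)$ with
$P_0\in X(k)$. Let $\tau_1,\tau_2$ be the pullbacks of a $k$-rational local
parameter at $P_0$ by the two projections. Then $\Gamma$ and $V$ have local
equations $\gamma=\tau_2-\tau_1^{q^2}$ and $\tau_2$, and $Z$ has local
equation
\[
 \zeta=(\tau_1^q-\tau_2)^{q-3q_0}(\tau_1-\tau_2)^{3q_0q-2q}
 (\tau_1-\tau_2^q)^{2q-3q_0}(\tau_1-\tau_2^{q^2})^{3q_0-1}
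 (\tau_1-\tau_2^{q^3}).
\]
The first two exponents are divisible by three. Therefore
$\zeta\equiv\tau_1^{q^2}$ and $\zeta+\gamma\equiv\tau_2$ modulo $\tau_2^2$.
Consider the local section
\[
 w=\frac{\gamma(\zeta+\gamma)}{\zeta}\,\frac{\partial}{\partial\tau_2}
\]
of $\cN$. We have $w(\gamma)=\gamma+\gamma^2/\zeta$. At the generic point
of $\tau_2=0$ we have $\gamma/\zeta\equiv-1\pmod{\tau_2}$, so
$w(\tau_2)\equiv-\tau_2\pmod{\tau_2^2}$. Thus $w$ is normalized.
\end{proof}

\subsection{An approximate linear equivalence}
We next solve the interpolation problem globally, at the cost of an
additional divisor of poles $E$.

\begin{proposition}\label{prop:phi}
There are effective divisors $E,E'$ on $S$ and a function
$\varphi\in k(S)^\times$, with a simple pole along $\Gamma$, such that
modulo vertical divisors
\begin{equation}\label{eq:div-phi}
 \dv(\varphi)=Z+E-\Gamma-E'=F^*D-D+E-E',
\end{equation}
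and
\begin{equation}\label{eq:E-bounds}
 d_1(E')=d_1(E)\le\tfrac12\kappa q^2,\qquad d_2(E)\le\tfrac12\kappa q^3 .
\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:local}, the normalized local sections define a global
section $\bar w$ of $\cN|_W$. Let $\cE\subset\cN\oplus\cO_S$ be the sheaf
of pairs $(w,u)$ with $w|_W=u\bar w$. There is an exact sequence
\[
 0\longrightarrow\cO_S(-\Xi)\longrightarrow\cE\longrightarrow\cO_S
 \longrightarrow0,\qquad
 \Xi=W-Z+\pr_2^*K_X,
\]
where $K_X$ is a canonical divisor. So $\cE$ is a vector bundle of rank two
with $c_1=-\Xi$ and $c_2=0$. We have
\[
 d_1(\Xi)=q^2,\qquad
 d_2(\Xi)=2N+2g-1-(q-1)m\ge(2\nu-1-o(1))q^3 .
\]
Modulo vertical divisors, $\Xi=\Gamma+D-F^*D$. Since $\sigma(\Gamma)=q^2g$,
the triangle inequality and \eqref{eq:sigmaD} give
\[
 \sqrt{\sigma(\Xi)}\le q\sqrt g+(1+\sqrt q)\,\kappa q^2
 =(\kappa+o(1))\,q^{5/2}.
\]
As $\kappa^2<\kappa<2\nu-1$, it follows that
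$\frac12\Xi^2=d_1(\Xi)d_2(\Xi)-\sigma(\Xi)>0$.

By Lemma~\ref{lem:bogomolov}, $\cE$ is not semistable on the generic fibre
of $\pr_2$. Extend a destabilizing line subbundle to a saturated subsheaf
$\cM\subset\cE$. This sheaf is invertible, and $2d_1(\cM)>-d_1(\Xi)$. In
particular $\cM$ is not contained in $\cO_S(-\Xi)$. So it maps
isomorphically onto $\cO_S(-E)\subset\cO_S$ for an effective divisor $E$,
and $2d_1(E)<d_1(\Xi)$. Because $\cE/\cM$ is torsion free,
$0=c_2(\cE)\ge E\cdot(\Xi-E)$; equivalently, $(\Xi-2E)^2\ge\Xi^2$. The
Castelnuovo--Severi inequality for $\Xi-2E$ now yields
\[
 \bigl(d_1(\Xi)-2d_1(E)\bigr)\bigl(d_2(\Xi)-2d_2(E)\bigr)
 \ge d_1(\Xi)d_2(\Xi)-\sigma(\Xi)>0 .
\]
The first factor is positive, hence so is the second. Since $d_i(E)\ge0$,
we obtain
\[
 2d_1(E)\le\frac{\sigma(\Xi)}{d_2(\Xi)}
 \le\Bigl(\frac{\kappa^2}{2\nu-1}+o(1)\Bigr)q^2,\qquad
 2d_2(E)\le\frac{\sigma(\Xi)}{d_1(\Xi)}\le(\kappa^2+o(1))\,q^3 .
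\]
This gives the bounds on $E$ in \eqref{eq:E-bounds}.

Let $(w,1)$ be the rational section of $\cM$ that maps to $1$. The vector
field $w$ has poles bounded by $Z+E$, and it is normalized outside $E$. The
curve $\Gamma$ is not a component of $E$, because
$d_1(E)<q^2=d_1(\Gamma)$. So $w$ has a simple zero along $\Gamma$, and in
particular $w\ne0$. Its divisor, as a rational section of $\pr_2^*T_X$, is
$\Gamma+E'-Z-E$ with $E'\ge0$, and comparison of degrees gives
$d_1(E')=d_1(E)$. Finally choose a nonzero rational vector field $\partial$
on the second factor, and put $\varphi=\partial/w$.
\end{proof}

\section{A linear series of degree close to \texorpdfstring{$q^2$}{q2}}
\label{sec:series}
For an effective divisor $H$ on $S$ without vertical components, let $H_Q$
be the divisor that it cuts on $X\times\{Q\}=X$.

\begin{proposition}\label{prop:H}
There is an effective divisor $H$ on $S$, defined over $k$ and containing
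no fibre of either projection, with the following properties.
\begin{enumerate}
\item $\Gamma\le H$ and $F^*H\ne H$.
\item The degrees $a=d_1(H)$ and $a'=d_2(H)$ are at most
$(1+\frac\kappa2+o(1))q^2$. In particular they are less than $\frac32q^2$.
\item $\cO_S(H)$ is the exterior product of two line bundles on $X$. In
particular the divisors $H_Q$ are linearly equivalent to one another.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Omega$ be the function field of the second factor. The generic fibre
of $\pr_2$ is the curve $X_\Omega$, with function field $k(S)$, and we first
work on this curve. Define
\[
 v_0=1,\qquad v_{i+1}=\varphi\cdot F^*v_i\quad(i\ge0).
\]
By \eqref{eq:div-phi}, the functions $v_0,v_1,v_2$ belong to
$L(D+E'+F^*E')$. This divisor has degree at most $m+\kappa q^2$ on
$X_\Omega$, and
\[
 (q+2)(m+\kappa q^2)+2g-2=(1+\kappa+o(1))q^3<2N .
\]
The vectors $J(v_0)$ and $J(v_1)$ are independent, since $v_1=\varphi$ is
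nonconstant. By Lemma~\ref{lem:SV}(2), $J(v_2)$ is a $k(S)$-linear
combination of them. The endomorphism $F^*$ of $k(S)$ commutes with
$u\mapsto u'$ and with $u\mapsto u^\Phi$. Hence, in terms of column vectors,
\[
 J(v_{i+1})=
 \begin{pmatrix}\varphi&0&0\\ \varphi'&\varphi&0\\ 0&0&\varphi^\Phi\end{pmatrix}
 F^*J(v_i).
\]
By induction, $J(v_{i+2})$ is a combination of $J(v_i)$ and $J(v_{i+1})$
for every $i$. So all the $J(v_i)$ lie in the span of $J(1)$ and
$J(\varphi)$, which means that
\begin{equation}\label{eq:ode}
 dv_i=(v_i^\Phi-v_i)\,\omega_\varphi\qquad(i\ge0).
\end{equation}

The poles of $\varphi$ are bounded by $\Gamma+E'$, so
$\deg\varphi\le(1+\frac\kappa2)q^2<3N/(q+1)$. Thus $\omega_\varphi\ne0$ by
Lemma~\ref{lem:SV}(1). The poles of $\omega_\varphi$ are simple and lie
among the zeros and poles of $\varphi^\Phi-\varphi$. Over $\bar\Omega$,
this function has at most $(q+1)\deg\varphi$ zeros and at most
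$2\deg\varphi$ distinct poles. The divisor of zeros $B$ of
$\omega_\varphi$ therefore satisfies
\[
 \deg B\le2g-2+(q+3)\deg\varphi .
\]
Let $H_n=\sup_{0\le i\le n}(-\dv v_i)$; it is effective because $v_0=1$.
By \eqref{eq:ode}, $v_i^\Phi=v_i+dv_i/\omega_\varphi$ lies in $L(2H_n+B)$
for $i\le n$. So $\Phi^*H_n\le2H_n+B$, and
\[
 \deg H_n\le\frac{\deg B}{q-2}\le\Bigl(1+\frac\kappa2+o(1)\Bigr)q^2
\]
for all $n$. The increasing sequence $(H_n)$ is thus eventually equal to a
divisor $H$. We have
\[
 F^*H-\dv\varphi=\sup_{i\ge1}(-\dv v_i)\le H,
\]
and the two sides have the same degree. Hence $F^*H-H=\dv\varphi$ on
$X_\Omega$.

Now replace $H$ by its closure in $S$. It has no vertical component, and by
\eqref{eq:div-phi}
\begin{equation}\label{eq:H}
 F^*H-H\le Z+E .
\end{equation}
The coefficient of $\Gamma$ in $F^*H-H$ is $-1$, which proves (1). Applying
$d_2$ to \eqref{eq:H} gives $(q-1)a'\le(q-1)m+1+\frac12\kappa q^3$, and this
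completes the proof of (2). On $X_\Omega$ we have $(F^*)^iH=H+\dv v_i$, and
by the definition of $H$ these divisors have no common point. A fibre of
$\pr_1$ contained in $H$ would be contained in all of them, so there is no
such fibre.

Finally, $F^*H-H$ is linearly equivalent to a vertical divisor. So the
morphism $\pi:X\to\Pic^a(X)$, $Q\mapsto[H_Q]$, satisfies $\pi\circ\Phi=\pi$.
Composition with $\Phi$ multiplies the degree of the pullback of an ample
bundle by $q$, so this degree is zero and $\pi$ is constant. Assertion (3)
follows from the seesaw principle.
\end{proof}

Let $n_i$ be the multiplicity of $\Gamma_i$ in $H$. The next lemma recovers
the part of \eqref{eq:relation} that we need.

\begin{lemma}\label{lem:chain}
One has $n_{-1}\ge(3-o(1))q_0$ and $n_2\ge1$.
\end{lemma}
\begin{proof}
Put $\xi_i=n_iq^{|i|/2-1}$ for $-2\le i\le2$, put $\xi_3=0$, and let
\[
 \lambda=\max\bigl\{\sqrt3,\ (2g-2)\sqrt q/N\bigr\}.
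\]
Then $\xi_{-2}\ge1$, and $\lambda=\sqrt3+o(1)$ by \eqref{eq:sizes}. Let
$-1\le i\le2$. By Proposition~\ref{prop:H},
\[
 H\cdot\Gamma_i=a\,d_2(\Gamma_i)+a'\,d_1(\Gamma_i)=O(q^{|i|+2}).
\]
On the other hand, every component of $H$ other than $\Gamma_i$ meets
$\Gamma_i$ nonnegatively, so \eqref{eq:intersections} gives
\[
 H\cdot\Gamma_i\ge q^{(|i|+1)/2}N\,(\xi_{i-1}-\lambda\xi_i+\xi_{i+1}).
\]
Therefore $\lambda\xi_i-\xi_{i-1}-\xi_{i+1}\ge-O(q^{-1/2})$. Let $U$ be the
adjacency matrix of a path with four vertices, and let $\xi$ be the column
vector $(\xi_{-1},\xi_0,\xi_1,\xi_2)$. We have shown that
\[
 (\lambda I-U)\,\xi\ge(1,0,0,0)-o(1)
\]
in each coordinate. The norm of $U$ is $2\cos(\pi/5)<\sqrt3$. So
$(\lambda I-U)^{-1}=\sum_{j\ge0}\lambda^{-j-1}U^j$ has nonnegative entries,
and it tends to $(\sqrt3I-U)^{-1}$. The matrix $\sqrt3I-U$ maps
$(\sqrt3,2,\sqrt3,1)$ to $(1,0,0,0)$. Hence
$\xi\ge(\sqrt3,2,\sqrt3,1)-o(1)$. The lemma follows, since $\sqrt{3q}=3q_0$
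and $n_2$ is an integer.
\end{proof}

Fix $P_0\in X(k)$ and write
\[
 A=H_{P_0}=rP_0+A_1,
\]
where $A_1$ is effective and does not contain $P_0$. The divisor $A$ is
defined over $k$ and has degree $a$. Since $\Gamma\le H$, we have
$r\ge q^2$. By Proposition~\ref{prop:H}(2), both parts of
Lemma~\ref{lem:SV} apply to $L(A)$, with $\Omega=k$. So there is a
differential $\omega\ne0$ on $X$ with
\begin{equation}\label{eq:nonclassical}
 du=(u^q-u)\,\omega\qquad\text{for all }u\in L(A).
\end{equation}
We count its zeros and poles, as Hefez and Voloch \cite{HV} do for smooth
Frobenius nonclassical curves.

\begin{proposition}\label{prop:degree}
One has $a=(1+o(1))q^2$, $\deg A_1=o(q^2)$ and $N=(1+o(1))q^3$.
\end{proposition}
\begin{proof}
We work with geometric points. By Proposition~\ref{prop:H}(3), $H$ is the
divisor of a section $\sum_if_i(P)g_i(Q)$, where the $f_i$ form a basis of
$H^0(X,\cO_X(A))$. As $H$ contains no fibre $\{P\}\times X$, the series
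$|A|$ has no base point. The divisor cut by $H$ on $\{P\}\times X$ depends
only on the image of $P$ under the morphism defined by $|A|$. This divisor
has degree $a'<2q^2$, and it contains $q^2\Phi^{-2}(P)$ because $n_2\ge1$.
So it determines $P$, and the morphism is injective on geometric points.

Suppose that $P$ has multiplicity $a_P>0$ in $A$. Some $u\in L(A)$ has a
pole of order exactly $a_P$ at $P$, so \eqref{eq:nonclassical} gives
\[
 v_P(\omega)\ge(q-1)a_P-1\ge(q-2)a_P .
\]
Suppose next that $P$ is not rational and is not in the support of $A$. By
injectivity, some $u\in L(A)$ has $u(P)^q=u(\Phi(P))\ne u(P)$. Hence
$v_P(\omega)\ge0$. At the remaining points, which are rational,
$v_P(\omega)\ge-1$ because $\omega$ is logarithmic. Summing over $P$, we get
\[
 (q-2)q^2\le(q-2)r\le(q-2)a\le N+2g-2 .
\]
The right side is at most $(1+o(1))q^3$ by \eqref{eq:sizes}, and the three
assertions follow.
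\end{proof}

\section{Comparison with the Ree extension}\label{sec:compositum}
We keep the notation of the preceding section, and write $v$ for the
valuation at $P_0$. The second half of the next proof adapts
\cite[\S\S3--4]{Taf}.

\begin{lemma}\label{lem:approx}
Put $e=q_0/3$. There are a separating function $x\in L(A)$ with a pole at
$P_0$, and functions $\eta,\rho\in k(X)$, such that
\[
 x=\eta^e+\rho,\qquad v(\rho)\ge(3-o(1))\,q_0q^2 .
\]
\end{lemma}
\begin{proof}
Put $\ell=\min\{qn_{-1},q^2\}$. By Lemma~\ref{lem:chain},
$\ell\ge(3-o(1))q_0q$. For every geometric point $Q$, both $H_{\Phi(Q)}$ and
$H_{\Phi^2(Q)}$ contain $\ell Q$. These two divisors are distinct for general
$Q$, because $F^*H\ne H$. So $\dim L(A-\ell Q)\ge2$ for general $Q$. By
semicontinuity \cite[III, Theorem~12.8]{Hartshorne}, the same holds for
$Q=P_0$.

Choose a nonconstant $x\in L(A-\ell P_0)$ and put $n=-v(x)$. The function $x$
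is separating by \eqref{eq:nonclassical}. By Lemma~\ref{lem:SV}(1) and
Proposition~\ref{prop:degree},
\[
 0<\frac N{q+1}-\deg A_1\le n\le r-\ell .
\]
Choose $f\in L(A)$ with $v(f)=-r$. By \eqref{eq:nonclassical},
\begin{equation}\label{eq:h}
 h:=\frac{df}{dx}=\frac{f^q-f}{x^q-x},\qquad\text{so}\qquad v(h)=-q(r-n).
\end{equation}

Let $D_x^{(i)}$ be the Hasse derivatives with respect to $x$, and let $\mu$
be the least $i\ge1$ with $(x^q-x)D_x^{(i)}f\ne(f^q-f)D_x^{(i)}x$. This is
the nonzero Frobenius order of the net $\langle1,x,f\rangle$, whose degree is
at most $a$. The St\"ohr--Voloch bound \cite[Theorem~2.13]{SV} gives
\[
 2N\le\mu(2g-2)+(q+2)a .
\]
By Proposition~\ref{prop:degree} and \eqref{eq:sizes}, it follows that
$\mu\ge(1-o(1))q_0>e$. Thus $D_x^{(i)}f=0$ for $2\le i\le e$, and
\[
 D_x^{(i)}h=(i+1)D_x^{(i+1)}f=0\qquad(1\le i<e).
\]
Write $h=\sum_{i<e}h_i^ex^i$ with $h_i\in k(X)$. If $i$ is the largest index
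with $h_i\ne0$, then $D_x^{(i)}h=h_i^e\ne0$. So $i=0$, and $h$ is an $e$-th
power. By \eqref{eq:h}, so is $xh-f=x^qh-f^q$. Hence $x-f/h=\eta^e$ for some
$\eta\in k(X)$. The function $\rho=f/h$ satisfies
$v(\rho)=q(r-n)-r\ge q\ell-a$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Take $x,\eta,\rho$ as in Lemma~\ref{lem:approx}, and put $n=-v(x)$. Then
$n\le a=(1+o(1))q^2$ and $v(\eta)=-n/e$. Form the Ree extension $R$ of $k(x)$
in an algebraic closure of $k(X)$. Suppose that $R\not\subseteq k(X)$. By
\S\ref{ss:ree}, there is then a polynomial $p=p_{b,c}$ such that
$T^3-T=p(x)$ defines a cubic extension of $k(X)$. Every rational point of $X$
that is not a pole of $x$ splits in this extension. So the extension is the
function field of a curve $Y$ over $k$, and
\begin{equation}\label{eq:Y-points}
 \#Y(k)\ge3(N-a)=(3-o(1))q^3 .
\end{equation}

We bound the ramification of $Y\to X$, using $\deg p\le3q_0+2$. Away from
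$P_0$, the poles of $p(x)$ are bounded by $(3q_0+2)A_1$, which has degree
$o(q^{5/2})$. At $P_0$ write
\[
 p(x)=p(\eta^e)+\bigl(p(x)-p(\eta^e)\bigr).
\]
The first term is $\tilde p(\eta)^e$, where $\tilde p$ is obtained from $p$
by taking $e$-th roots of the coefficients. Modulo elements $u^3-u$ it equals
$\tilde p(\eta)$, whose pole order at $P_0$ is at most
$(3q_0+2)n/e=O(q^2)$. Since $v(x^i-\eta^{ei})\ge v(\rho)-(i-1)n$, the second
term has pole order at most
\[
 \max\{0,\ (3q_0+1)n-v(\rho)\}=o(q^{5/2}).
\]
If an Artin--Schreier class of degree three has a representative with pole
order $j$ at a place, the different exponent there is at most $2(j+1)$, and
it is zero if $j=0$ \cite[Proposition~3.7.8]{Sti}. So the different of
$Y\to X$ has degree $o(q^{5/2})$. By the Riemann--Hurwitz formula and
\eqref{eq:sizes},
\[
 g(Y)=3g+o(q^{5/2})\le\Bigl(\frac{3\sqrt3}2+o(1)\Bigr)q^{5/2}.
\]
On the other hand, \eqref{eq:six} applied to $Y$, together with
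\eqref{eq:Y-points}, gives
\[
 g(Y)\ge\Bigl(\frac{37}{14}-o(1)\Bigr)q^{5/2}.
\]
As $37/14>2.64>3\sqrt3/2$, this is impossible for large $q$.

Thus $R\subseteq k(X)$. Since $[R:k(x)]=q^2$ and $[k(X):k(x)]\le a<2q^2$, the
two fields coincide.
\end{proof}

\section{Completion of the proofs}\label{sec:completion}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $\kappa\in(0,1)$ with $\kappa^2>12(\alpha+\beta)$, and then $\nu<1$
with $2\nu-1>\kappa$. Since $2q_0\vartheta=1+o(1)$, inequality
\eqref{eq:defect} gives
\[
 \delta(X)\le\bigl(12(\alpha+\beta)+o(1)\bigr)q^4 .
\]
Also $N\ge(1-o(1))q^3$. So \eqref{eq:hyp} holds for large $q$, and
Theorem~\ref{thm:spectral} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:isolation}]
Theorem~\ref{thm:main} with $\alpha=\beta=1/30$ proves (1) for all
$c\le1/30$, apart from finitely many values of $q$. Choose $c$ so small that
$cq^{5/2}<1$ for these values. For them the hypotheses become $g\le\gR$ and
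$N\ge q^3+1$. By \eqref{eq:defect} both are equalities, and
\cite[Theorem~1.1]{Taf} applies. For (2), use Theorem~\ref{thm:main} with
$\alpha>0$ arbitrarily small and $\beta$ arbitrarily close to $1/12$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
By \eqref{eq:defect} we have $\delta(\cR_q)=0$, and hence $\delta(X)=0$. If
$X\not\cong\cR_q$, then Theorem~\ref{thm:spectral} gives
$N\le(\frac12+o(1))q^3$. Now apply \eqref{eq:sizes} and $2\gR\sim q^3/q_0$.
\end{proof}

\begin{remark}\label{rem:half}
Let $X$ be the quotient of $\cR_q$ by the involution
$(x,y,z)\mapsto(-x,y,-z)$. Then $\delta(X)=0$ and $N\ge(q^3+1)/2$, while
$g<\gR$. By \eqref{eq:defect}, $g\ge(\frac12-o(1))\gR$. So
Theorem~\ref{thm:spectral} fails for $\nu=\frac12$, even when $\delta(X)=0$,
and the constant in Corollary~\ref{cor:gap} cannot be lowered.
\end{remark}

\begin{remark}\label{rem:limit}
Let $q_0\ge9$. The polynomials \eqref{eq:cubic}, together with $0$, form an
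$\F_3$-vector space with $q^2$ elements. Choose a hyperplane in it and adjoin
$x^{4q_0+1}-x^{3q_0+4}$. This polynomial has trace zero at each $u\in k$,
since $(u^{4q_0+1})^{3q_0}=u^{3q_0+4}$. The resulting space $\Lambda$ defines
an extension of $k(x)$ of degree $q^2$ with $q^3+1$ rational places and genus
\[
 \frac12\sum_{0\ne p\in\Lambda}(\deg p-1)=\Bigl(\frac{11}9+o(1)\Bigr)\gR .
\]
Hence the largest admissible excess of the genus in Theorem~\ref{thm:main}
lies between $(\frac1{12}-o(1))q^2$ and $(\frac29+o(1))\gR$. Its order of
magnitude remains open. The constant $1/12$ marks the limit of the present
argument: by \eqref{eq:defect} it corresponds to $\delta(X)\approx q^4$, which
is where $D^2=2(m^2-\delta(X))$ ceases to be positive.
\end{remark}

\end{document}
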